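\documentclass[a4paper]{article}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\Cil}{\mathcal{C}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title{Mean-field and sharp fluctuation laws for hub dynamics\\ without shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
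\maketitle

\textbf{Abstract.} Bian, Lamb and Pereira reduced the dynamics of a hub in a network of random circle maps to a one-dimensional mean-field system. They assumed that the low degree nodes are shadowed by a statistically typical orbit, and verified this for uniform contractions. We replace that assumption by a necessary and sufficient condition on the isolated node dynamics. For mixing node dynamics we find the exact exponential rate of large fluctuations. For exponentially mixing dynamics, which include expanding maps with arbitrarily weak noise, we prove two-sided finite-size estimates and a Berry--Esseen theorem on every graph. On power-law networks of maximum degree $\Delta$ these reach the optimal scale $\Delta^{-1/2}$ for every exponent $\beta>2$. Finally, for expanding maps on a star with $L$ leaves, hub noise of amplitude $\exp(-L^\gamma)$ guarantees almost sure reduction if $\gamma<1$. If $\gamma>1$, or without noise, almost sure reduction fails for the doubling map with a suitable smooth coupling.

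\tableofcontents

\section{Introduction}

A hub in a heterogeneous network adds up a large number of weak inputs, most of which come from nearly isolated nodes. One therefore expects it to follow a one-dimensional map in which the inputs are replaced by their mean. Pereira, van Strien and Tanzi \cite{PvST} proved this over exponentially long times for linear expanding node maps, assuming that the reduced maps are hyperbolic and that there is a gap in the degree sequence. Gaussian fluctuations in such networks with noise were studied in Ricci's thesis \cite{Ric}.

Bian, Lamb and Pereira \cite{BLP} removed the hyperbolicity of the hubs and the degree gap when the node dynamics is a random uniform contraction. They proved almost sure reduction in asymptotic time, small fluctuations in long time windows, and a normal approximation, on stars and on power-law graphs. More recent uniform-in-time results for noisy maps \cite{TT} and for heterogeneously coupled expanding maps \cite{ETT} require the coupling to be small compared with the noise or the expansion; see also \cite{Che} for Gaussian fluctuations under all-to-all coupling. No such smallness is assumed here.

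We address three questions left by \cite{BLP}.
\begin{itemize}
\item[] i) Node dynamics. The abstract reduction theorems of \cite{BLP} assume that the low degree nodes stay close to an uncoupled orbit (Shadowing) which equidistributes (Typicality). Beyond contractions, and in particular for expanding maps, the compatibility of these conditions is left open. Which node dynamics admit the reduction?
\item[] ii) Large fluctuations. Their frequency is bounded only from above, with a constant in the exponent that is not sharp. What is the true law?
\item[] iii) Power-law networks. For exponents $2<\beta\le3$, including the simulated value $\beta=3$, the error terms in \cite{BLP} are at least as large as the standard deviation of the fluctuation. Does a central limit theorem hold?
\end{itemize}
Subsection \ref{sec:setup} fixes the model. Subsections \ref{sec:general}--\ref{sec:expintro} state the answers and outline the proofs.

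\subsection{Network random dynamical system}\label{sec:setup}

Consider a graph, possibly directed, on the nodes $1,\dots,N$. Node $i$ receives input from a set $\Nil_i$ of $k_i$ neighbors, and $\Delta=\max_i k_i$. On the circle $\T=\R/\mathbb Z$, with distance $d$, the states evolve by
\begin{equation}\label{eq:network}
x_i^{t+1}=f_{\omega_i^t}(x_i^t)+\frac{\alpha}{\Delta}\sum_{j\in\Nil_i}h_{\omega_i^t}(x_i^t,x_j^t)\mod 1 .
\end{equation}
Here $\alpha>0$, the $\omega_i^t$ are iid in $i$ and $t$, and $f,h$ are jointly measurable. Throughout, the maps $f_\omega:\T\to\T$ are continuous, and the functions $h_\omega(z,\cdot)$ form an equicontinuous family bounded by a constant $H\ge1$. The laws of $f_\omega$ and $h_\omega$ are fixed, while the graph and $\alpha$ may vary.

Let $P\psi=\E\,\psi\circ f_\omega$ be the transition operator of an isolated node, and let $m$ be a stationary probability measure. We write $m(\psi)=\int\psi\,\mathrm dm$ and put
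\[
\alpha_i=\frac{\alpha k_i}{\Delta},\qquad \mu_i^t=\frac1{k_i}\sum_{j\in\Nil_i}\delta_{x_j^t}.
\]
Then $x_i^{t+1}$ is the image of $x_i^t$ under the \emph{reduced map} $z\mapsto f_\omega(z)+\alpha_i m(h_\omega(z,\cdot))$ with $\omega=\omega_i^t$, plus the \emph{fluctuation}
\[
\xi_i^t=\alpha_i(\mu_i^t-m)\bigl(h_{\omega_i^t}(x_i^t,\cdot)\bigr).
\]
We set $\xi_i^t=0$ if $k_i=0$. Clearly
\[
|\xi_i^t|\le\alpha_iX_i^t,\qquad X_i^t:=\sup_{\omega,z}\bigl|(\mu_i^t-m)(h_\omega(z,\cdot))\bigr| .
\]
The coupling is \emph{additive} if $h_\omega(z,y)=\phi(y)+\psi_\omega(z)$, normalized by $m(\phi)=0$. In that case $\xi_i^t=\alpha_i\mu_i^t(\phi)$ and $|\xi_i^t|=\alpha_iX_i^t$.

\textbf{The feedback index.} The graph enters our estimates through $k_i$ and through
\[
\eta_i=\frac1{k_i}\sum_{j\in\Nil_i}\min\{1,\alpha_j\}.
\]
At the center of an undirected star with $L$ leaves, $\eta_i\le\alpha/L$. If a proportion $\nu$ of the neighbors have degree at most $\delta$, as in the locally star-like networks of \cite{BLP}, then $\eta_i\le\alpha\delta/\Delta+1-\nu$. When one node is fixed we write $k,\eta,\mu^t,X^t,\xi^t$. A \emph{hub sequence} is a sequence of graphs, coupling strengths and nodes along which $k\to\infty$ and $\eta\to0$.

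\textbf{Hypotheses on the node dynamics.} We use three conditions.
\begin{enumerate}
\item[(E)] The chain formed by two independent isolated nodes has $m\otimes m$ as its only stationary measure.
\item[(M)] $P^n\psi\to m(\psi)$ uniformly, for every $\psi\in C(\T)$.
\item[(EM)] The $f_\omega$ are uniformly Lipschitz, and there are $C_0>0$ and $\rho\in(0,1)$ with $\Lip(P^n\psi)\le C_0\rho^n\Lip(\psi)$ for all $n$ and $\psi$.
\end{enumerate}
We have (EM)$\Rightarrow$(M)$\Rightarrow$(E). Condition (EM) holds for uniform contractions, for uniformly Lipschitz maps that contract on average, and for expanding maps with uniform additive noise of any positive amplitude. Condition (M) also holds for some finite families of expanding maps. See Proposition \ref{prop:examples}.

\textbf{Frequencies.} For events $B^t$, the symbol $\fr(B^t)$ denotes any accumulation point of $T^{-1}\#\{t<T:B^t\text{ occurs}\}$ as $T\to\infty$. Every bound on a frequency is meant to hold \emph{from every initial condition, almost surely, for all accumulation points}. Its error terms are bounded deterministically and uniformly in the initial condition.

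\subsection{Dynamics on arbitrary networks}\label{sec:general}

\subsubsection{Statement of the main result on reduction}

Let $\Phi\subset C(\T)$ be the closure of the set of functions $\pm[h_\omega(z,\cdot)-m(h_\omega(z,\cdot))]$. It is compact, and $X^t=\max_{\phi\in\Phi}\mu^t(\phi)$. For $u\ge0$ define
\[
I_\phi(u)=\sup_{\theta\ge0}\bigl(\theta u-\log m(e^{\theta\phi})\bigr),\qquad J(u)=\inf_{\phi\in\Phi}I_\phi(u).
\]
The function $J$ is nondecreasing, so it has at most countably many discontinuities. Hoeffding's lemma gives $J(u)\ge u^2/(2H^2)$.

\textbf{Theorem A: hub dynamics without shadowing.} {\itshape Consider the dynamics \eqref{eq:network}.
\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Criterion for almost sure reduction:} $\mathrm{(E)}$ holds if and only if $\fr(X^t>u)=o(1)$ along every hub sequence, for every coupling function and every $u>0$.
\item[$\mathrm{(ii)}$] \textbf{Exact rate of large fluctuations:} assume $\mathrm{(M)}$, and let $J$ be finite and continuous at $u>0$. Along every hub sequence,
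\[
\fr(X^t>u)=\exp\bigl(-k(J(u)+o(1))\bigr).
\]
\item[$\mathrm{(iii)}$] \textbf{Exact length of quiet time windows:} under the assumptions of $\mathrm{(ii)}$, for each $0<\epsilon<J(u)$ there is $n$ with the following property. Far enough along any hub sequence, for all initial conditions and all $t_0\ge n$, the waiting time $T_u=\min\{s\ge0:X^{t_0+s}>u\}$ satisfies
\[
\PP\bigl(e^{k(J(u)-\epsilon)}\le T_u\le e^{k(J(u)+\epsilon)}\bigr)\ge1-e^{-\epsilon k/2}.
\]
\end{enumerate}}

The upper bound in (ii) holds at every $u>0$. Uniqueness of $m$, which is the standing assumption in \cite{BLP}, cannot replace (E); see Example \ref{eg:rotation}.

\subsubsection{Statement of the main result on finite-size fluctuations}

Let $\mathsf N$ be the standard normal distribution function.

\textbf{Theorem B: sharp fluctuation estimates.} {\itshape Assume $\mathrm{(EM)}$, and let the functions $h_\omega(z,\cdot)$ be uniformly Lipschitz. Consider any graph, any $\alpha>0$, any node $i$ of degree $k\ge1$, any initial condition and any time $t$. Put $\bar\eta=\eta+\rho^t$.
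\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Concentration:} $\PP(X^t>C\bar\eta+u)\le2\exp(-cku^2)$ for all $u>0$.
\end{enumerate}
Suppose further that the coupling is additive and that $\sigma^2=m(\phi^2)>0$. Fix $0<u_0<\max_{\supp m}\phi$.
\begin{enumerate}
\item[$\mathrm{(ii)}$] \textbf{Large fluctuations:} if $k\ge C$ and $\bar\eta\le c$, then uniformly in $0\le u\le u_0$,
\[
\PP(\xi^t>\alpha_iu)=\frac{e^{-kI_\phi(u)}}{1+u\sqrt k}\,\exp\Bigl(O\bigl(1+k\bar\eta(u+\bar\eta)\bigr)\Bigr).
\]
\item[$\mathrm{(iii)}$] \textbf{Gaussian fluctuations:}
\[
\sup_{s\in\R}\Bigl|\PP\Bigl(\xi^t\le\frac{\alpha_i\sigma s}{\sqrt k}\Bigr)-\mathsf N(s)\Bigr|\le C\Bigl(\frac1{\sqrt k}+\bar\eta\sqrt k\Bigr).
\]
\end{enumerate}
The constants depend only on $f$, $h$ and $u_0$. If $x^0$ has law $m^{\otimes N}$ and is independent of the noise, one may take $\bar\eta=\eta$ at all times. The three estimates also hold with $\fr$ in place of $\PP$ and $\bar\eta=\eta+1/k$.}

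The conditions on the graph are optimal. Example \ref{eg:eta} gives one system for which, on every sequence of graphs with $k\to\infty$, $X^t$ tends to zero exactly when $\eta\to0$, and the central limit theorem holds exactly when $\eta\sqrt k\to0$.

\begin{eg}
The main example of \cite{BLP} consists of four contractions with $m=\mathrm{Leb}$ and an additive coupling with $\phi(y)=\sin2\pi y$. On the star, \cite[Theorem A]{BLP} gives $\fr(|\xi^t|>\alpha u)\le e^{-Lu^2/9}$. For fixed $\alpha$ and $u_0<1$, and large $L$, Theorem B applied to both tails gives
\[
\fr(|\xi^t|>\alpha u)\asymp\frac{e^{-LI_\phi(u)}}{1+u\sqrt L}\quad(0\le u\le u_0),\qquad I_\phi(u)=u^2+\frac{u^4}4+O(u^6),
\]
where $\asymp$ means equality up to bounded factors. The same law holds for the doubling map with uniform additive noise, whatever the dynamics of the reduced map.
\end{eg}

\textbf{Main ideas of proof for Theorems A and B.} We never compare a coupled orbit with an uncoupled one over long times. The neighbors are treated as independent Markov chains subject to small kicks, about which only the size is known. We apply to them the Doob transform that would be exact without kicks. A kick received $r$ steps before time $t$ changes the resulting density only through $P^re^{\theta\phi}$, which is almost constant for large $r$. This identifies the exponential moments. The same telescoping, applied to characteristic functions, gives a Berry--Esseen theorem under the transformed measure. The prefactor then follows by the method of Bahadur and Ranga Rao \cite{BR}.

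\subsection{Dynamics on power-law networks}

We use the Chung--Lu graph \cite{CL} with the weights of \cite{BLP}, which can be written as
\begin{equation}\label{eq:weights}
w_j=\Bigl[W^{1-\beta}+\Bigl(\frac{\beta-2}{\beta-1}\,w\Bigr)^{1-\beta}\,\frac{j-1}{N}\Bigr]^{-\frac1{\beta-1}},\qquad W\asymp N^{\frac1{\beta-1}} .
\end{equation}
Distinct nodes $i,j$ are joined independently with probability $p_{ij}=\min\{1,w_iw_j/\sum_lw_l\}$. The minimum is needed when $\beta<3$ and $w$ is bounded. Put
\[
\chi=\max\{0,(\beta-2)(3-\beta)\}\le\tfrac14 .
\]

\textbf{Theorem C: power-law networks of every exponent.} {\itshape Fix $\beta>2$, $w\ge1$ and $\alpha>0$. Let $f,h$ be as in Theorem B, with additive coupling and $\sigma>0$ in $\mathrm{(ii)}$ and $\mathrm{(iii)}$. With probability $1-O(N^{-1})$ the graph has the following properties.
\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Simultaneous reduction of all nodes:} for all $\varepsilon>0$, $T\ge1$, $t_0\ge C\log N$ and all initial conditions,
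\[
\fr\Bigl(\max_{i\le N}|\xi_i^t|>\varepsilon\Bigr)\le Ce^{-c\Delta\varepsilon^2},\qquad
\PP\Bigl(\max_{t_0\le t<t_0+T}\max_{i\le N}|\xi_i^t|>\varepsilon\Bigr)\le CTe^{-c\Delta\varepsilon^2}.
\]
\item[$\mathrm{(ii)}$] \textbf{Exact rate at all scales:} if $k_i/\log^2N\to\infty$, $u\sqrt{k_i}\to\infty$ and $u\le u_0$, then
\[
\fr(\xi_i^t>\alpha_iu)=\exp\bigl(-(1+o(1))k_iI_\phi(u)\bigr).
\]
\item[$\mathrm{(iii)}$] \textbf{Gaussian fluctuations:} for every node with $k_i\ge1$, every initial condition and every $t\ge C\log N$,
\[
\sup_{s\in\R}\Bigl|\PP\Bigl(\xi_i^t\le\frac{\alpha_i\sigma s}{\sqrt{k_i}}\Bigr)-\mathsf N(s)\Bigr|\le C\,\frac{k_i^\chi+\log N}{\sqrt{k_i}} .
\]
\end{enumerate}
If $x^0$ has law $m^{\otimes N}$, the restrictions on $t_0$ and $t$ can be dropped.}

In \cite[Theorem C]{BLP} the threshold $\varepsilon$ must be at least of order $\delta/\Delta+1-\nu$, and the normal approximation carries a shift of the same order.\footnote{In the displayed formula for $s_1$ there, the fraction $\frac{\beta-2}{\beta-1}$ appears inverted. We use the value that the proof obtains from $1-\nu$.} With their bound $1-\nu=O(\delta^{2-\beta})$, the best cutoff $\delta$ gives $\Delta^{-(\beta-2)/(\beta-1)}$. This is $o(\Delta^{-1/2})$ only if $\beta>3$. Note also that their effective coupling counts only low degree neighbors, whereas ours counts all neighbors, as in \cite{PvST}. The two definitions of the fluctuation differ by at most $H\alpha(1-\nu)$.

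\textbf{Main ideas of proof for Theorem C.} No cutoff is introduced. The index $\eta_i$ is controlled by the average degree of the neighbors of $i$. For $2<\beta<3$ that average is at most of order $(N/k_i)^{3-\beta}$ at large degrees, a scaling known from Stegehuis \cite{Ste}. We prove an upper bound that is uniform over the nodes and apply Theorem B.

\subsection{Expanding dynamics on the star network}\label{sec:expintro}

A deterministic expanding map violates (E), since it has many invariant measures. One may still ask for reduction from Lebesgue almost every initial condition. The answer depends on an extremely small amount of noise.

Consider \eqref{eq:network} on the undirected star with hub $z$ and leaves $x_1,\dots,x_L$. Add to the hub equation alone a term $\kappa\zeta^t$, where the $\zeta^t$ are iid uniform on $[-1,1]$ and independent of everything else. Assume that the $f_\omega$ are $C^2$, with uniformly bounded first and second derivatives and $\inf_{\omega,x}|f_\omega'(x)|>1$, and that the $h_\omega$ are uniformly bounded in $C^3$. Both may be deterministic. Let $m$ be the unique absolutely continuous stationary measure, and keep the definitions of $\xi^t$ and $X^t$.

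\textbf{Theorem D: the noise threshold for expanding maps.} {\itshape
\begin{enumerate}
\item[$\mathrm{(i)}$] \textbf{Reduction above the threshold:} fix $\alpha$. For all large $L$, all $0<\kappa\le1/2$ and Lebesgue almost every initial condition, almost surely
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}X^t\le C\sqrt{\frac{\log(1/\kappa)}{L}} .
\]
\item[$\mathrm{(ii)}$] \textbf{Failure below the threshold:} let $f(x)=2x$ and $\alpha=1$. There is a single $h\in C^\infty(\T^2)$ such that, for every large $L$ and every $0\le\kappa\le\exp(-L\log^3L)$, all initial conditions in a nonempty open set satisfy
\[
-\tfrac34\le\xi^t\le-\tfrac14\qquad\text{for all }t\ge0\text{ and all noise realizations.}
\]
\end{enumerate}}

For $\kappa=\exp(-L^\gamma)$ the critical exponent is therefore $\gamma=1$. With $\kappa=0$, item (ii) shows that Shadowing and Typicality can be incompatible on an open set: the leaves in the example avoid a fixed arc forever, so no orbit close to them equidistributes.

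\textbf{Main ideas of proof for Theorem D.} If the path of the hub is prescribed, the leaves are independent. Prescribing it costs a factor of order $1/\kappa$ per step, whereas keeping $L$ expanding maps atypical costs $e^{cL}$ per step. This is analogous to the data-rate bounds of control theory \cite{TM}. For (ii) we make the hub a feedback controller in the spirit of \cite{OGY}. It reads the deviation of one leaf from a periodic orbit, amplifies it, cancels it, and moves on to the next leaf.

\begin{rem}[What is not proved]
We do not know whether uniqueness of $m$ implies (E) for nonlinear random expanding maps with singular noise. Theorem D(i) concerns the star only, and gives a vanishing exceptional frequency without an exponential bound. The open set in Theorem D(ii) is very small, so it does not exclude finite-time statements such as that of \cite{PvST}.
\end{rem}

Section \ref{sec:reduction} contains the general estimates and the proof of Theorem D(i). Section \ref{sec:examples} treats node dynamics, power-law graphs and the counterexamples, including Theorem D(ii). Appendix \ref{sec:appendix} deduces Theorems A, B and C. Unnumbered constants $c,C>0$ may change from line to line.

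\section{Dimensional reduction}\label{sec:reduction}

Fix a node and relabel its neighbors as $1,\dots,k$. Let $\Fil_t$ be generated by the noise before time $t$, and put $y_j^{t+1}=f_{\omega_j^t}(x_j^t)$. The first two subsections use only the following properties.
\begin{enumerate}
\item[(K1)] The states $x_j^t$ are $\Fil_t$-measurable. The variables $\omega_1^t,\dots,\omega_k^t$ are iid, $\Fil_{t+1}$-measurable and jointly independent of $\Fil_t$.
\item[(K2)] $k^{-1}\sum_jd(x_j^t,y_j^t)\le H\eta$ for all $t\ge1$.
\end{enumerate}
We call any such process with a deterministic initial state a \emph{kicked system}. The behavior of the hub and of all other nodes is irrelevant. In particular, the coupling functions could be driven by a common noise.

For $\psi\in C(\T)$ and $\epsilon>0$ there is $C_\epsilon$ with $|\psi(x)-\psi(y)|\le\epsilon+C_\epsilon d(x,y)$. Hence (K2) gives the deterministic bound
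\begin{equation}\label{eq:kick}
\frac1k\sum_j|\psi(x_j^t)-\psi(y_j^t)|=o(1)\quad\text{as }\eta\to0,\text{ uniformly in }t.
\end{equation}

\subsection{Reduction for continuous node dynamics}

\subsubsection{Time averages}

\begin{lemma}[From conditional expectations to frequencies]\label{lem:freq}
Let $n\ge1$. Let $Y^t$ be uniformly bounded and $\Fil_{t+n}$-measurable, with $p_-\le\E[Y^t\mid\Fil_t]\le p_+$ for all $t$. Then almost surely all accumulation points of $T^{-1}\sum_{t<T}Y^t$ lie in $[p_-,p_+]$.
\end{lemma}

\begin{proof}
Along each residue class modulo $n$, the variables $Y^t-\E[Y^t\mid\Fil_t]$ are bounded martingale differences. Their averages tend to zero almost surely.
\end{proof}

\begin{theorem}[Reduction in time average]\label{thm:E}
Assume $\mathrm{(E)}$. Along any sequence of kicked systems with $k\to\infty$ and $\eta\to0$, almost surely $\limsup_TT^{-1}\sum_{t<T}X^t\le o(1)$, with a deterministic bound independent of the initial state.
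\end{theorem}

\begin{proof}
Let $\phi\in C(\T)$ with $m(\phi)=0$. For any points $x_n$, every accumulation point of $n^{-1}\sum_{s<n}(\delta_{x_n}P^s)^{\otimes2}$ is stationary for the Feller kernel $P\otimes P$, and so equals $m\otimes m$. Testing against $\phi\otimes\phi$ shows that $n^{-1}\sum_{s<n}(P^s\phi)^2\to0$ uniformly. By Cauchy--Schwarz,
\[
\epsilon_n:=\Bigl\|\frac1n\sum_{s<n}|P^s\phi|\Bigr\|_\infty\longrightarrow0 .
\]
For continuous $\psi$ we have
\[
\mu^{t+1}(\psi)-\mu^t(P\psi)=\frac1k\sum_j\bigl[\psi(x_j^{t+1})-\psi(y_j^{t+1})\bigr]+\frac1k\sum_j\bigl[\psi(y_j^{t+1})-P\psi(x_j^t)\bigr].
\]
The first term is $o(1)$ by \eqref{eq:kick}. Given $\Fil_t$, the second is centered and has variance at most $\|\psi\|_\infty^2/k$. Fix $n$. Applying this to $\phi,P\phi,\dots,P^{n-1}\phi$ gives
\[
\E\Bigl[\frac1n\sum_{s<n}|\mu^{t+s}(\phi)|\Bigm|\Fil_t\Bigr]\le\frac1n\sum_{s<n}|\mu^t(P^s\phi)|+o(1)\le\epsilon_n+o(1).
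\]
By Lemma \ref{lem:freq}, the upper time average of $|\mu^t(\phi)|$ is at most $\epsilon_n+o(1)$. Since $n$ is arbitrary, it is $o(1)$. Finally, if $\phi_1,\dots,\phi_l$ is an $\epsilon$-net of $\Phi$, then $X^t\le\epsilon+\sum_{a\le l}|\mu^t(\phi_a)|$.
\end{proof}

\subsubsection{A change of measure and the exact rate}

\begin{lemma}[Doob transform with kicks]\label{lem:doob}
Fix $t$ and $\psi\in C(\T)$, and let $g_r=P^re^\psi$. Define
\[
D=\prod_{s=1}^tD_s,\qquad D_s=\prod_{j=1}^k\frac{g_{t-s}(y_j^s)}{g_{t-s+1}(x_j^{s-1})}.
\]
Then $\E[D_s\mid\Fil_{s-1}]=1$, so that $\E D=1$, and
\begin{equation}\label{eq:doob}
\log D=k\mu^t(\psi)-\sum_j\log g_t(x_j^0)+\sum_{s=1}^t\sum_j\bigl[\log g_{t-s}(y_j^s)-\log g_{t-s}(x_j^s)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Given $\Fil_{s-1}$, the $y_j^s$ are independent with laws $\delta_{x_j^{s-1}}P$, and $Pg_r=g_{r+1}$. This proves the first claim. For \eqref{eq:doob}, shift the time index in the denominators and use $\log g_0=\psi$.
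\end{proof}

\begin{theorem}[Exact rate]\label{thm:rate}
Assume $\mathrm{(M)}$ and let $u>0$. Along any sequence of kicked systems and times with $k\to\infty$, $t\to\infty$ and $\eta\to0$,
\[
-J(u+)\le\liminf\frac1k\log\PP(X^t>u)\le\limsup\frac1k\log\PP(X^t>u)\le-J(u).
\]
\end{theorem}

\begin{proof}
Fix $\psi\in C(\T)$ and $n$. Apply Lemma \ref{lem:doob} on the time interval $[t-n,t]$, conditionally on $\Fil_{t-n}$. Only the functions $g_0,\dots,g_n$ occur, so the double sum in \eqref{eq:doob} is $o(k)$ by \eqref{eq:kick}. Since $\E D=1$,
\[
\Bigl|\frac1k\log\E e^{k\mu^t(\psi)}-\log m(e^\psi)\Bigr|\le\|\log g_n-\log m(e^\psi)\|_\infty+o(1).
\]
Letting $n\to\infty$ and using (M), we obtain
\begin{equation}\label{eq:mgf}
\frac1k\log\E e^{k\mu^t(\psi)}\longrightarrow\log m(e^\psi).
\end{equation}

For the upper bound, take $0<u'<u$ and a finite $(u-u')$-net of $\Phi$. If $X^t>u$, then $\mu^t(\phi)>u'$ for some $\phi$ in the net. The exponential Markov inequality and \eqref{eq:mgf} bound the limit superior by $-J(u')$. The function $(\phi,u)\mapsto I_\phi(u)$ is lower semicontinuous and $\Phi$ is compact, so $J$ is lower semicontinuous. Being nondecreasing, it is left continuous, and we may let $u'\uparrow u$.

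For the lower bound we use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. It states that if $k^{-1}\log\E e^{k\theta Z_k}$ converges for all real $\theta$ to a finite differentiable function, then $Z_k$ satisfies the large deviation principle with the Legendre transform of that function as rate. By \eqref{eq:mgf} it applies to $\mu^t(\phi)$ for every $\phi\in\Phi$. As $X^t\ge\mu^t(\phi)$, the limit inferior is at least $-I_\phi(u')$ for every $u'>u$. Now optimize over $\phi$ and $u'$.
\end{proof}

\subsection{Reduction for exponentially mixing node dynamics}

In this subsection we assume (EM), fix $t$, and write $\bar\eta=\eta+\rho^t$. Since $m$ is stationary,
\begin{equation}\label{eq:EM}
\|P^r\psi-m(\psi)\|_\infty+\Lip(P^r\psi)\le C\rho^r\Lip(\psi)
\end{equation}
for real or complex $\psi$.

\subsubsection{Concentration}

For a signed measure $\pi$ of total mass zero, let $\|\pi\|_*=\sup\{\pi(\psi):\Lip(\psi)\le1\}$. The decomposition used below is of a kind familiar from mean-field particle systems \cite{DR}.

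\begin{theorem}[Concentration of the neighbors]\label{thm:conc}
Every kicked system satisfies $\PP(\|\mu^t-m\|_*>C\bar\eta+u)\le2e^{-cku^2}$ for all $u>0$.
\end{theorem}

\begin{proof}
Telescoping gives
\[
\mu^t-m=(\mu^0-m)P^t+\frac1k\sum_{s=1}^t\sum_j(\delta_{x_j^s}-\delta_{y_j^s})P^{t-s}+\frac1k\sum_{s=1}^t\sum_j\pi_{s,j},
\]
where $\pi_{s,j}=(\delta_{y_j^s}-\delta_{x_j^{s-1}}P)P^{t-s}$. By (EM) and (K2), the first two terms have norm at most $C\bar\eta$, and $\|\pi_{s,j}\|_*\le C\rho^{t-s}$.

Let $F_\pi$ be the distribution function of $\pi$, normalized to have Lebesgue mean zero. Integration by parts and duality give $\|\pi\|_*=\min_{a\in\R}\|F_\pi-a\|_{L^1}\le\|F_\pi\|_{L^2}$. If $\pi$ is a difference of two probability measures, then $\osc F_\pi\le1$. Taking $a$ to be a median, we also get
\[
\|F_\pi\|_{L^2}^2\le\|F_\pi-a\|_{L^2}^2\le\|F_\pi-a\|_{L^1}=\|\pi\|_* .
\]
Thus the functions $k^{-1}F_{\pi_{s,j}}$, ordered lexicographically in $(s,j)$, are martingale differences in $L^2(\T)$ with norms at most $C\rho^{(t-s)/2}/k$. The squares of these bounds sum to at most $C/k$.

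Pinelis's inequality \cite[Theorem 3.5]{Pin} states that martingale differences $d_l$ in a separable Hilbert space with $\|d_l\|\le b_l$ satisfy $\PP(\|\sum_ld_l\|\ge u)\le2\exp(-u^2/(2\sum_lb_l^2))$. This proves the theorem.
\end{proof}

\subsubsection{Berry--Esseen estimates under the transformed measure}

Let $\phi,\sigma,u_0$ be as in Theorem B. Write $S=k\mu^t(\phi)$, $I=I_\phi$ and $\Lambda(\theta)=\log m(e^{\theta\phi})$. Fix $u_1$ with $u_0<u_1<\max_{\supp m}\phi$, and define $\theta_1$ by $\Lambda'(\theta_1)=u_1$. On $[0,\theta_1]$ we have $\Lambda''(\theta)\asymp1$ and $\Lambda'(\theta)\asymp\theta$. If $u=\Lambda'(\theta)$, then $I(u)=\theta u-\Lambda(\theta)$ and $I'(u)=\theta$.

\begin{lemma}[Transformed law of the fluctuation]\label{lem:tilt}
For every kicked system and every $\theta\in[0,\theta_1]$ there is a probability measure $\QQ_\theta$, with $\QQ_0=\PP$, such that
\begin{align}
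\Bigl|\log\frac{\mathrm d\QQ_\theta}{\mathrm d\PP}-\theta S+k\Lambda(\theta)\Bigr|&\le C\theta k\bar\eta,\label{eq:a}\\
\sup_s\Bigl|\QQ_\theta\Bigl(\frac{S-k\Lambda'(\theta)}{\sqrt{k\Lambda''(\theta)}}\le s\Bigr)-\mathsf N(s)\Bigr|&\le C\,\frac{1+k\bar\eta}{\sqrt k},\label{eq:b}\\
\QQ_\theta\bigl(|S-k\Lambda'(\theta)|\le C(\sqrt k+k\bar\eta)\bigr)&\ge\tfrac12 .\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
\textbf{I. Estimates for one node.} Let $g_r=P^re^{\theta\phi}$. These functions are bounded above and below by positive constants, so \eqref{eq:EM} gives
\begin{equation}\label{eq:g}
\|\log g_r-\Lambda(\theta)\|_\infty+\Lip(\log g_r)\le C\theta\rho^r .
\end{equation}
For real $\tau$ put
\[
v_r=\frac{P^re^{(\theta+\ii\tau)\phi}}{g_r},\qquad v_\infty=\frac{m(e^{(\theta+\ii\tau)\phi})}{m(e^{\theta\phi})}.
\]
The function $e^{\theta\phi}(e^{\ii\tau\phi}-v_\infty)$ has $m$-mean zero and Lipschitz constant at most $C|\tau|$. Applying $P^r$ and dividing by $g_r$, we get
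\begin{equation}\label{eq:v}
\|v_r-v_\infty\|_\infty+\Lip(v_r)\le C|\tau|\rho^r .
\end{equation}
As a function of $\tau$, $v_r(x)$ is the characteristic function of a variable $Y$ bounded by $\|\phi\|_\infty$. By \eqref{eq:EM} its variance tends to $\Lambda''(\theta)$ as $r\to\infty$, uniformly in $x$ and $\theta$. For an independent copy $Y'$ and small $|\tau|$, we have $|v_r(x)|^2=\E\cos\tau(Y-Y')\le1-\frac23\tau^2\operatorname{Var}Y$. Hence there are constants $n_0$ and $\tau_0>0$ such that
\begin{equation}\label{eq:decay}
\|v_r\|_\infty\le e^{-c\tau^2}\qquad(n_0\le r\le\infty,\ |\tau|\le\tau_0).
\end{equation}

\textbf{II. The measure.} Switch off the kicks at the times $s>t-n_0$, keeping the same noise. The new process is again a kicked system. Since the maps are uniformly Lipschitz, $S$ changes by at most $Ck\eta$ on every realization. Such a change affects only the constants in \eqref{eq:a}--\eqref{eq:c}; for \eqref{eq:b} this uses the boundedness of $\mathsf N'$. We may therefore assume that $x^s=y^s$ for $s>t-n_0$.

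Let $\mathrm d\QQ_\theta=D\,\mathrm d\PP$, with $D$ from Lemma \ref{lem:doob} for $\psi=\theta\phi$. Then \eqref{eq:a} follows from \eqref{eq:doob}, \eqref{eq:g} and (K2). If $k=1$ or $t\le n_0$, the other two claims hold trivially for large $C$, because in the latter case $\bar\eta\ge\rho^{n_0}$. So assume $k\ge2$ and $t>n_0$.

\textbf{III. The characteristic function.} Put $V_r(x)=\prod_jv_r(x_j)$. From the definition of $D_s$,
\[
\E_{\QQ_\theta}[V_{t-s}(y^s)\mid\Fil_{s-1}]=\prod_j\frac{P(g_{t-s}v_{t-s})(x_j^{s-1})}{g_{t-s+1}(x_j^{s-1})}=V_{t-s+1}(x^{s-1}).
\]
Since $V_0(x^t)=e^{\ii\tau S}$, it follows that
\[
\E_{\QQ_\theta}e^{\ii\tau S}-v_\infty^k=V_t(x^0)-v_\infty^k+\sum_{s=1}^{t-n_0}\E_{\QQ_\theta}\bigl[V_{t-s}(x^s)-V_{t-s}(y^s)\bigr].
\]
If $|a_j|,|b_j|\le q$, then $|\prod a_j-\prod b_j|\le q^{k-1}\sum|a_j-b_j|$. Thus \eqref{eq:v}, \eqref{eq:decay} and (K2) yield
\begin{equation}\label{eq:cf}
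\bigl|\E_{\QQ_\theta}e^{\ii\tau S}-v_\infty^k\bigr|\le C|\tau|k\bar\eta\,e^{-ck\tau^2}\qquad(|\tau|\le\tau_0).
\end{equation}
Taylor's formula and the same product inequality give
\[
\bigl|v_\infty^k-e^{k(\ii\tau\Lambda'(\theta)-\tau^2\Lambda''(\theta)/2)}\bigr|\le Ck|\tau|^3e^{-ck\tau^2}\qquad(|\tau|\le\tau_0).
\]

\textbf{IV. Conclusion.} Esseen's smoothing inequality \cite[XVI.3]{Fel} states that distribution functions $F,G$ with characteristic functions $\hat F,\hat G$ satisfy
\[
\|F-G\|_\infty\le\frac1\pi\int_{-\tau_0}^{\tau_0}\frac{|\hat F(\tau)-\hat G(\tau)|}{|\tau|}\,\mathrm d\tau+\frac{24\|G'\|_\infty}{\pi\tau_0}.
\]
Take for $G$ the normal law with mean $k\Lambda'(\theta)$ and variance $k\Lambda''(\theta)$. The two estimates of Step III then give \eqref{eq:b}.

For $Z=S-k\Lambda'(\theta)$, \eqref{eq:cf} also gives $|1-\E_{\QQ_\theta}e^{\ii\tau Z}|\le C(|\tau|k\bar\eta+k\tau^2)$. The truncation inequality
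\[
\QQ_\theta(|Z|>2/a)\le\frac1a\int_{-a}^a|1-\E_{\QQ_\theta}e^{\ii\tau Z}|\,\mathrm d\tau,
\]
with $a$ a small constant multiple of $(\sqrt k+k\bar\eta)^{-1}$, proves \eqref{eq:c}.
\end{proof}

\subsubsection{Two-sided estimates for large fluctuations}

\begin{theorem}[Sharp large deviations]\label{thm:sharp}
For a kicked system with $k\ge C$ and $\bar\eta\le c$, and for $0\le u\le u_0$,
\[
\bigl|\log\PP(S>ku)+kI(u)+\log(1+u\sqrt k)\bigr|\le C\bigl(1+k\bar\eta(u+\bar\eta)\bigr).
\]
\end{theorem}

\begin{proof}
Choose $\theta\asymp u$ with $\Lambda'(\theta)=u$, and let $Z=S-ku$. By \eqref{eq:a},
\[
\PP(S>ku)=e^{-kI(u)+O(uk\bar\eta)}R,\qquad R=\E_{\QQ_\theta}\bigl[e^{-\theta Z};\,Z>0\bigr].
\]

\emph{Upper bound.} We always have $R\le1$, which suffices if $u\sqrt k\le1$. Otherwise \eqref{eq:b} gives
\[
R=\int_0^\infty\theta e^{-\theta b}\,\QQ_\theta(0<Z\le b)\,\mathrm db\le C\,\frac{\theta^{-1}+1+k\bar\eta}{\sqrt k}\le\frac{Ce^{uk\bar\eta}}{1+u\sqrt k}.
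\]

\emph{Lower bound.} By \eqref{eq:b} there are constants $c_1,C_1>0$ with
\[
\QQ_\theta(0<Z\le b)\ge c_1\,\frac{b-C_1(1+k\bar\eta)}{\sqrt k}\qquad(0<b\le2\sqrt k).
\]
Suppose first that $C_1(1+k\bar\eta)\le\sqrt k$. Taking $b=C_1(1+k\bar\eta)+\sqrt k/(1+u\sqrt k)$ gives $R\ge c_1e^{-\theta b}/(1+u\sqrt k)$. Since $\theta b\le C(1+uk\bar\eta)$, this is the required bound.

In the remaining case $\sqrt k\le2C_1k\bar\eta$, provided $k\ge4C_1^2$. The interval in \eqref{eq:c} then has radius at most $C_2k\bar\eta$. Put $u'=u+2C_2\bar\eta$, which is at most $u_1$ for small $\bar\eta$, and define $\theta'$ by $\Lambda'(\theta')=u'$. The event $|S-ku'|\le C_2k\bar\eta$ implies $S>ku$ and has $\QQ_{\theta'}$-probability at least $1/2$. By \eqref{eq:a},
\[
\PP(S>ku)\ge\tfrac12\exp\bigl(-kI(u')-C\theta'k\bar\eta\bigr).
\]
We conclude using $I(u')\le I(u)+\theta'(u'-u)$ and $\theta'\le C(u+\bar\eta)$.
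\end{proof}

\subsection{Reduction on the star with expanding nodes}

We now work in the setting of Theorem D(i). Let $\Lil_z$ be the average over $\omega$ of the transfer operators of the maps $f_\omega+\frac\alpha Lh_\omega(\cdot,z)$, and let $\Lil$ be the corresponding average for the maps $f_\omega$. For large $L$, all these maps $F$ satisfy $|F'|\ge\lambda>1$ and $|F''|\le B$ with uniform constants.

Let $\Cil_a$ be the set of positive probability densities $\varrho$ with $\Lip(\log\varrho)\le a$. Fix $a\ge1$ with $(a+1)/\lambda+B\le a$. The formula $\sum_{F(x)=y}\varrho(x)/|F'(x)|$ for the transfer operator shows that $\Lil$ and every $\Lil_z$ map $\Cil_{a+1}$ into $\Cil_a$. The next lemma is a standard coupling argument; compare \cite{OSY}.

\begin{lemma}[Loss of memory]\label{lem:memory}
There is $q<1$ such that, for every Lipschitz $g$ of Lebesgue mean zero and every composition $\mathcal M$ of $n$ of these operators, $\|\mathcal Mg\|_{L^1}\le4q^n\Lip(g)$.
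\end{lemma}

\begin{proof}
Let $1-q=e^{-a}/(a+1)$. Every $\varrho\in\Cil_a$ is at least $e^{-a}$, and so $(\varrho-(1-q))/q\in\Cil_{a+1}$. Hence each operator maps a difference of two elements of $\Cil_a$ to $q$ times another such difference. Apply this to the densities $1+g/(2\Lip(g))$ and $1$.
\end{proof}

In particular, $\Lil^n1$ converges to a density $\varrho_*\in\Cil_a$. By approximation in $L^1$, it is the only invariant density of $\Lil$, so it is the density of $m$.

\begin{lemma}[One leaf driven by a prescribed path]\label{lem:leaf}
Let $\Lip(\phi)\le1$, $m(\phi)=0$ and $\sqrt{(\log2)/L}\le\theta\le1$. Suppose that $x^0$ is uniform and that the leaf $x^t$ is driven by a deterministic hub path $(z^t)$. Then for all $T$ and all deterministic signs $\epsilon_t\in\{-1,1\}$,
\[
\E\exp\Bigl(\theta\sum_{t<T}\epsilon_t\phi(x^t)\Bigr)\le\exp(C\theta^2T+C).
\]
\end{lemma}

\begin{proof}
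The expectation equals $\prod_{t<T}Z_t$, where
\[
\varrho_0=1,\qquad Z_t=\int e^{\theta\epsilon_t\phi}\varrho_t\,\mathrm dx,\qquad\varrho_{t+1}=\Lil_{z^t}\bigl(e^{\theta\epsilon_t\phi}\varrho_t/Z_t\bigr).
\]
By induction $\varrho_t\in\Cil_a$. We can write
\[
\varrho_{t+1}-\varrho_*=\Lil_{z^t}(\varrho_t-\varrho_*+g_t)+r_t,\qquad g_t=\varrho_t\bigl(e^{\theta\epsilon_t\phi}/Z_t-1\bigr),\quad r_t=(\Lil_{z^t}-\Lil)\varrho_* .
\]
Both $g_t$ and $r_t$ have mean zero, with $\Lip(g_t)\le C\theta$ and $\Lip(r_t)\le C$. Moreover $\|r_t\|_\infty\le C/L$. Indeed, the boundedly many preimages of a point under $f_\omega$ and under its perturbation are paired at distance $O(1/L)$, the derivatives at paired points differ by $O(1/L)$, and $\varrho_*$ is Lipschitz.

Iterating, and using Lemma \ref{lem:memory} together with the fact that transfer operators do not increase the $L^1$ norm, we get
\[
\|\varrho_t-\varrho_*\|_{L^1}\le Cq^t+C\theta+C\sum_{n\ge0}\min\{L^{-1},q^n\}\le C(q^t+\theta).
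\]
Since $|\phi|\le1$, it follows that $\log Z_t\le\theta\|\varrho_t-\varrho_*\|_{L^1}+\theta^2\le C(q^t+\theta^2)$. Now sum over $t$.
\end{proof}

\textit{Proof of Theorem D(i).} Put $\theta=\sqrt{\log(1/\kappa)/L}$. As $X^t\le2H$, we may assume $\theta\le1$. Fix $z^0$ and let the leaves start independently and uniformly. Take $\phi$ as in Lemma \ref{lem:leaf}, and put $S_t=L\mu^t(\phi)$.

Condition on the initial state and on all the $\omega_i^t$. Given also $z^1,\dots,z^t$, the next state $z^{t+1}$ is uniform on an arc of length $2\kappa$. So the conditional density of $(z^1,\dots,z^T)$ on $\T^T$ is at most $(2\kappa)^{-T}$. The leaf orbits are functions of this path and of the variables on which we conditioned. By Fubini's theorem,
\[
\E\exp\Bigl(\theta\sum_{t<T}|S_t|\Bigr)\le(2\kappa)^{-T}\int_{\T^T}\sum_{\epsilon\in\{-1,1\}^T}\E_{\mathbf z}\exp\Bigl(\theta\sum_{t<T}\epsilon_tS_t\Bigr)\,\mathrm d\mathbf z ,
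\]
where under $\E_{\mathbf z}$ the leaves are driven by the deterministic path $\mathbf z$. They are then independent. By Lemma \ref{lem:leaf} and $\kappa^{-T}=e^{L\theta^2T}$, the right side is at most $\exp(CL\theta^2T+CL)$. Markov's inequality and the Borel--Cantelli lemma give
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}|\mu^t(\phi)|\le C\theta\quad\text{almost surely.}
\]
Applied to sines and cosines, this bounds the upper time average of $|(\mu^t-m)(e^{2\pi\ii lx})|$ by $Cl\theta$ for every $l\ge1$. The $C^3$ bound on $h$ gives
\[
X^t\le C\sum_{l\ge1}l^{-3}\,|(\mu^t-m)(e^{2\pi\ii lx})| .
\]
This series converges uniformly in $t$, so the upper time average of $X^t$ is at most $C\theta\sum_ll^{-2}$. \qed

\section{Examples}\label{sec:examples}

\subsection{Node dynamics satisfying the mixing conditions}

Write $f^n$ for the composition of $n$ independent node maps.

\begin{prop}\label{prop:examples}
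\begin{enumerate}
\item[$\mathrm{(a)}$] If $\sup_{x,y}\E\,d(f^nx,f^ny)\to0$, then $\mathrm{(M)}$ holds. If the maps are uniformly Lipschitz and, for some $n$ and $\lambda<1$, $\E\,d(f^nx,f^ny)\le\lambda d(x,y)$ for all $x,y$, then $\mathrm{(EM)}$ holds.
\item[$\mathrm{(b)}$] Let $f=F+\zeta$, where the random map $F$ is uniformly Lipschitz and $\zeta$ is independent of $F$, with a density of bounded variation on $\T$. Then $\mathrm{(EM)}$ holds if the density is bounded away from zero, and also if $F$ is $C^1$ with $|F'|\ge\lambda>1$.
\item[$\mathrm{(c)}$] Let $f_\omega(x)=ax+\omega$, with an integer $a\ge2$ and any law of $\omega$. Then $\mathrm{(M)}$ is equivalent to uniqueness of the stationary measure. It holds if $\omega$ takes exactly two values and their difference is irrational.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This follows from $|P^n\psi(x)-P^n\psi(y)|\le\E|\psi(f^nx)-\psi(f^ny)|$.

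(b) Bounded variation gives $\Lip(P\psi)\le C\osc\psi$. It therefore suffices to prove the Doeblin condition $\delta_xP^n\ge c\,\mathrm{Leb}$ for some $n$ and all $x$, which makes $\osc(P^r\psi)$ decay exponentially. The first case is immediate. In the second, the density is bounded below on some arc of length $b>0$. Choose $n$ with $\lambda^{n-1}b\ge1$, and condition on all the randomness except the first translation. The first image of $x$ then has density bounded below on an arc of length $b$. The next $n-1$ maps send this arc onto $\T$, with bounded derivative. This gives the Doeblin condition.

(c) Lebesgue measure is stationary. For $e_l(x)=e^{2\pi\ii lx}$ with $l\ge1$, we have $P^ne_l=b_ne_{a^nl}$, where $b_n=\prod_{s<n}\E\,e_{a^sl}(\omega)$. So (M) holds if and only if $b_n\to0$ for every $l$. If the stationary measure is unique, the compactness argument from Theorem \ref{thm:E} shows that $n^{-1}\sum_{s<n}P^se_l\to0$ uniformly. Sidon's inequality for lacunary sums \cite[VI.6]{Zyg} states that $\sum_{s<n}|b_s|\le C\|\sum_{s<n}b_se_{a^sl}\|_\infty$. As $|b_n|$ is nonincreasing, $b_n\to0$. The converse is clear.

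If the two values differ by an irrational $\vartheta$, then $a^sl\vartheta$ does not tend to zero modulo one. Infinitely many factors of $b_n$ then have modulus bounded away from one, and $b_n\to0$.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{eg}[A unique stationary measure is not enough]\label{eg:rotation}
Let $f$ be an irrational rotation and $h(x,y)=\sin2\pi(y-x)+\cos2\pi(y-x)-1$. On the undirected star the differences $x_j-z$ evolve autonomously. They have a fixed point at zero, with eigenvalues $1-2\pi\alpha/L$ and $1-2\pi\alpha(1+1/L)$. For $0<\alpha<1/(2\pi)$ it is attracting, and on its basin $\xi^t\to\alpha$, for every $L$.
\end{eg}

\begin{eg}[The feedback index is the right quantity]\label{eg:eta}
Let $f_\omega\equiv\omega$, with $\omega$ uniform on $[0,1/4]$. Let $h(z,y)=\psi(y)$, where $\psi$ is smooth, $1\le\psi\le2$, and $\psi(y)=1+y$ on $[0,1/2]$. Take $\alpha\le1/8$. For $t\ge1$ we have $x_j^t-\omega_j^{t-1}\in[\alpha_j,2\alpha_j]$. Hence on every graph
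\[
\eta_i\le\frac{\xi_i^t}{\alpha_i}-\frac1{k_i}\sum_{j\in\Nil_i}\Bigl(\omega_j^{t-1}-\frac18\Bigr)\le2\eta_i .
\]
As $k_i\to\infty$, it follows that $X_i^t\to0$ in probability if and only if $\eta_i\to0$. Likewise, the left side of Theorem B(iii) tends to zero if and only if $\eta_i\sqrt{k_i}\to0$.
\end{eg}

\subsection{The feedback index of a power-law graph}

Let $\Psi(r)$ equal $1$ if $\beta>3$, $\log(2+r)$ if $\beta=3$, and $r^{3-\beta}$ if $2<\beta<3$. In the next statement $w$ and $\alpha$ may depend on $N$.

\begin{prop}\label{prop:graph}
Let $\beta>2$ and $1\le w\le W$ in \eqref{eq:weights}. There is a constant $C_*$ such that, with probability $1-O(N^{-1})$, we have $\Delta\asymp W$, and every node with $k_i\ge C_*\log N$ satisfies
\[
k_i\asymp w_i,\qquad\eta_i\le C\alpha\Bigl[\frac wW\,\Psi\Bigl(\min\Bigl\{\frac Ww,\frac N{w_i}\Bigr\}\Bigr)+\frac{\log N}{k_i}\Bigr].
\]
\end{prop}

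\begin{proof}
\textbf{I. Expectations.} By \eqref{eq:weights}, $cw\le w_j\le w_1=W$. For $s<W$ the number $n(s)$ of weights exceeding $s$ is at most $1+N(w/s)^{\beta-1}$, and $N(w/s)^{\beta-1}\ge NW^{1-\beta}\ge c$. Therefore
\[
n(s)\le CN\min\{1,(w/s)^{\beta-1}\}\quad(s>0),\qquad\Sigma:=\sum_jw_j\asymp Nw .
\]
Since $W=o(N)$, we get $cw_i/N\le p_{ij}\le w_iw_j/\Sigma$, and hence $\E k_i\asymp w_i$. With $R=\min\{W,\Sigma/w_i\}$ we have $p_{ij}=w_i\min\{w_j,R\}/\Sigma$. Thus
\[
\E\sum_{j\in\Nil_i}w_j\le\frac{w_i}\Sigma\sum_jw_j\min\{w_j,R\}\le\frac{2w_i}\Sigma\int_0^\infty\min\{s,R\}\,n(s)\,\mathrm ds\le Cw_iw\,\Psi(R/w),
\]
where $R/w\asymp\min\{W/w,N/w_i\}$, and this minimum is at least one for large $N$.

\textbf{II. Concentration.} By Chernoff's inequalities, a sum $Y$ of independent variables with values in $[0,b]$ satisfies
\[
\tfrac12\E Y-Cb\log N\le Y\le2\E Y+Cb\log N
\]
with probability at least $1-N^{-2}$. Apply this to every $k_i$, with $b=1$, and to every $\sum_{j\in\Nil_i}w_j$, with $b=W$. Outside an event of probability $2/N$, we obtain $\Delta\asymp W$, $k_j\le2w_j+C\log N$ for all $j$, and $k_i\asymp w_i$ whenever $k_i\ge C_*\log N$. For such $i$,
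\[
\sum_{j\in\Nil_i}k_j\le Cw_iw\,\Psi(R/w)+CW\log N .
\]
Multiplying by $\alpha/(k_i\Delta)$ gives the claim.
\end{proof}

In particular, if $\alpha$ is bounded and $w=o(W)$, nodes with $k_i/\log N\to\infty$ form hub sequences. Theorem A therefore also covers networks of growing mean degree.

\subsection{An attracting periodic orbit for doubling maps on a star}

\textit{Proof of Theorem D(ii).} The equations are
\[
z^{t+1}=2z^t+\frac1L\sum_{l=1}^Lh(z^t,x_l^t)+\kappa\zeta^t,\qquad x_l^{t+1}=2x_l^t+\frac1Lh(x_l^t,z^t),
\]
and $m=\mathrm{Leb}$.

\textbf{I. The main term.} Let $p=3/4$, $V=[0.74,0.76]$ and $U=[0.78,0.80]$. Choose a smooth function $G$ supported in $(0.7,0.85)$ with
\[
2z+G(z)=p+8(z-p)\ \text{ on }V,\qquad 2z+G(z)=p\ \text{ on }U.
\]
Choose a smooth function $\psi$ supported in $(0.85,0.95)$ with $\int\psi=1/2$, and put $h_0(x,y)=G(x)+\psi(y)$. If the hub lies in $U\cup V$ and the leaves lie within $0.01$ of $[0,2/3]$, then $h_0(x_l,z)=0$ and $h_0(z,x_l)=G(z)$. In this region $h_0$ contributes exactly $-1/2$ to $\xi^t$.

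\textbf{II. A correction for each $L$.} Let $r_L=10^{-3}L^{-3}$. Since $\sum_{L\ge2}2Lr_L<0.02$, we can choose points $c_{L,j}$, for $L\ge2$ and $1\le j\le L$, such that all the intervals $(c_{L,j}-r_L,c_{L,j}+r_L)$ are disjoint and contained in $U$.

Fix $L$, write $r=r_L$ and $c_j=c_{L,j}$, and read the labels $j$ modulo $L$. Put
\[
q=2\lceil\log_2L\rceil,\qquad n=q^2-1,\qquad s=2^{1-n},\qquad\text{so that}\quad8^ns^2=2^{n+2}.
\]
There are $2^{q/2}\ge L$ points whose binary expansions are $q$-periodic and have a zero in every even place. Choose distinct such points $a_1,\dots,a_L$. They are multiples of $1/(2^q-1)$, so their mutual distances are at least $1/(4L^2)>2r$. Their expansions contain no two consecutive ones, so their orbits stay in $[0,2/3]$. Their periods divide $n+1$.

Fix a smooth function $b$ that equals $1$ on $[-1/2,1/2]$ and is supported in $(-1,1)$. In the local coordinate at a point $a\in\T$, define $B_a(x)=b((x-a)/r)$ and $\ell_a(x)=(x-a)B_a(x)$. Set
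\[
h_L(x,y)=\sum_{j=1}^L\Bigl[B_{c_j}(x)\bigl(8^{-n}(c_{j+1}-p)+Ls\,\ell_{a_j}(y)\bigr)-Ls\,B_{a_j}(x)\,\ell_{c_{j+1}}(y)\Bigr].
\]
For each $d$ we have $\|h_L\|_{C^d}\le C_dL^{2+3d}2^{-n}$, and $n\ge4\log_2^2L-1$. These norms are summable in $L$. Hence
\[
h=h_0+\sum_{L\ge L_0}h_L
\]
is $C^\infty$. We choose $L_0\ge2$ so that $\sum_{L\ge L_0}\|h_L\|_\infty\le1/8$.

\textbf{III. The periodic orbit.} Consider the star with $L\ge L_0$ leaves, at first with $\kappa=0$. Let $t_j=(j-1)(n+1)$ for $j\ge1$. Define a periodic reference path as follows. Leaf $l$ is at $2^ta_l$. The hub is at $c_j$ at time $t_j$, and at $p+8^{t-t_{j+1}}(c_{j+1}-p)$ for $t_j<t<t_{j+1}$.

Suppose that at time $t$ every coordinate is within $r/2$ of the reference path. Then Step I applies. No coordinate lies in an interval belonging to another size $L'$, so every $h_{L'}$ with $L'\ne L$ vanishes in the equations. At the times $t_j$, leaf $l$ is within $r/2$ of $a_l$ and outside the supports of the other $B_{a_{l'}}$. Substitution shows that the deviations $v$ of the hub and $u_l$ of the leaves are updated exactly as follows:
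\begin{align*}
&v\mapsto su_j,\quad u_{j-1}\mapsto2u_{j-1}-sv,\quad u_l\mapsto2u_l\ \ (l\ne j-1)&&\text{if }t=t_j,\\
&v\mapsto8v,\quad u_l\mapsto2u_l\ \ (\text{all }l)&&\text{at all other times.}
\end{align*}
In particular the reference path is an orbit. Denote these linear maps by $A_t$. Each has norm at most $8$ in the maximum norm.

\textbf{IV. Exact cancellation.} In this linear system $v^{t_{j+1}}=8^nsu_j^{t_j}$ and $u_j^{t_{j+1}}=2^{n+1}u_j^{t_j}$. Therefore
\[
u_j^{t_{j+1}+1}=(2^{n+2}-8^ns^2)\,u_j^{t_j}=0 .
\]
Starting from time $t_j$, the deviations $u_j,u_{j+1},\dots,u_{j+L-1}$ are thus set to zero one after another, and all of them are zero at time $t_{j+L}+1$. At that time the hub deviation is $su_j^{t_{j+L}}=0$ as well. From any starting time we reach some $t_j$ within $n$ steps. Hence every product of $T_L=(L+1)(n+1)$ consecutive maps $A_t$ is zero.

\textbf{V. Conclusion.} Now allow $\kappa\ge0$, and let the initial deviation have norm $e_0$. As long as the orbit has stayed within $r/2$ of the reference path, Step IV shows that its next deviation has norm at most
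\[
8^{T_L}(e_0+T_L\kappa).
\]
We have $T_L=O(L\log^2L)$. So this bound is less than $r/2$ if $L$ is large and $e_0,\kappa\le\exp(-L\log^3L)$. By induction the orbit stays within $r/2$ of the reference path forever. Then $h_0$ contributes $-1/2$ to $\xi^t$, and the corrections contribute at most $2\cdot\frac18$ in absolute value. \qed

\appendix
\section{Proofs of Theorems A, B and C}\label{sec:appendix}

The network is a Markov chain. Conditionally on $\Fil_t$, the neighbors of a node form a kicked system started at time $t$. Thus an estimate at time $n$ that is uniform over initial conditions is also a conditional estimate at time $t+n$.

\subsection{Proof of Theorem A}

(i) Sufficiency follows from Theorem \ref{thm:E}, because the indicator of $X^t>u$ is at most $X^t/u$.

For necessity, take directed stars whose leaves receive no input, so that $\eta=0$. Let $h(z,y)=\phi(y)$ with $\phi$ continuous and $m(\phi)=0$, and start all leaves at $x$. Then $|P^t\phi(x)|=|\E\mu^t(\phi)|\le\E X^t$. The assumed reduction and the reverse Fatou lemma give
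\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}|P^t\phi(x)|\le u+o(1).
\]
The left side depends neither on $u$ nor on the star, so it is zero for every $x$. Let $\pi$ be stationary for $P\otimes P$, and let $\psi$ be continuous. By dominated convergence,
\[
\pi(\phi\otimes\psi)=\frac1T\sum_{t<T}\pi(P^t\phi\otimes P^t\psi)\longrightarrow0 .
\]
In the same way $\pi(\psi\otimes\phi)=0$. Hence $\pi=m\otimes m$.

(ii) Theorem \ref{thm:rate} holds along arbitrary sequences, including arbitrary choices of initial states. So for each $\epsilon>0$ there are $n,k_0$ and $\eta_0>0$ such that, if $k\ge k_0$ and $\eta\le\eta_0$, then for all $t$
\[
p_-:=e^{-k(J(u)+\epsilon/4)}\le\PP(X^{t+n}>u\mid\Fil_t)\le e^{-k(J(u)-\epsilon/4)}=:p_+ .
\]
Now apply Lemma \ref{lem:freq}.

(iii) For $t_0\ge n$ and $T\ge1$, a union bound gives $\PP(T_u<T)\le2Tp_+$. Conditioning at every $n$th step gives $\PP(T_u>T)\le(1-p_-)^{\lfloor T/n\rfloor}$. Take $T=e^{k(J(u)-\epsilon)}$ in the first bound and $T=e^{k(J(u)+\epsilon)}$ in the second. For large $k$ their sum is at most $e^{-\epsilon k/2}$. \qed

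\subsection{Proof of Theorem B}

Item (i) follows from Theorem \ref{thm:conc}, since $X^t\le C\|\mu^t-m\|_*$. For additive coupling $\xi^t=\alpha_iS/k$. So (ii) is Theorem \ref{thm:sharp}, and (iii) is \eqref{eq:b} with $\theta=0$. For frequencies, choose $n\ge1$ with $\rho^n\le1/k$ and use Lemma \ref{lem:freq}.

If $x^0$ has law $m^{\otimes N}$, realize it as the state at time zero of independent stationary isolated nodes started at time $-s$. Conditionally on their states at time $-s$, the neighbors form a kicked system, with no kicks up to time zero. The estimates therefore hold with $\bar\eta=\eta+\rho^{t+s}$. Let $s\to\infty$. \qed

\subsection{Proof of Theorem C}

Take $N$ large and work on the event of Proposition \ref{prop:graph}. We claim that
\begin{equation}\label{eq:keta}
k_i\eta_i\le C(k_i^\chi+\log N)\qquad\text{whenever }k_i\ge C_*\log N .
\end{equation}
For $\beta\ge3$ this is immediate from $k_i\le CW$. For $b=\beta-2\in(0,1)$ we have $N\asymp W^{1+b}$, and so
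\[
\frac{k_i}W\Bigl(\frac N{k_i}\Bigr)^{1-b}\asymp k_i^bW^{-b^2}\le Ck_i^{b(1-b)}=Ck_i^\chi .
\]
This proves \eqref{eq:keta}. The same bound holds for $k_i\bar\eta_i$ if $t\ge C\log N$, if the initial law is $m^{\otimes N}$, or if $\bar\eta_i=\eta_i+1/k_i$.

Item (iii) now follows from Theorem B(iii); it is trivial when $k_i<C_*\log N$. In item (ii), \eqref{eq:keta} and $\chi\le1/4$ give $\bar\eta_i\sqrt{k_i}\to0$. Hence
\[
1+k_i\bar\eta_i(u+\bar\eta_i)+\log(1+u\sqrt{k_i})=o(k_iu^2).
\]
Since $I_\phi(u)\asymp u^2$, Theorem B(ii) gives the claim.

For (i) we may assume $\Delta\varepsilon^2\ge1$. Nodes with $k_i<C_*\log N$ always satisfy $|\xi_i^t|\le C\log N/\Delta<\varepsilon$. For the other nodes, \eqref{eq:keta} gives $\alpha_i\bar\eta_i=o(\Delta^{-1/2})$ uniformly. Moreover $k_i\asymp w_i\le C\Delta\,i^{-1/(\beta-1)}$, because $w$ is fixed. Theorem B(i) with $u=\varepsilon/(2\alpha_i)$ yields
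\[
\PP(\alpha_iX_i^t>\varepsilon)\le2\exp(-c\varepsilon^2\Delta^2/k_i)\le2\exp\bigl(-c\Delta\varepsilon^2\,i^{1/(\beta-1)}\bigr).
\]
The sum over $i$ is at most $Ce^{-c\Delta\varepsilon^2}$. Lemma \ref{lem:freq} gives the bound on the frequency, and a union bound over $t$ gives the bound on time windows. \qed

\end{document}
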